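\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{A necessary and sufficient Wiener test for large solutions of parabolic equations with absorption in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $q>1$ and every open set $O\subset\R^{N+1}$, we show that the maximal solution of $\partial_tu-\Delta u+u^q=0$ is comparable to a Wiener integral built on the parabolic $W^{2,1}_{q'}$-capacity. The divergence of this integral on the parabolic boundary is necessary and sufficient for the existence of a large solution. With an Orlicz capacity, the same test characterizes existence for convex absorptions of at least power growth, and for $\partial_tu-\Delta u+e^u-1=0$. We deduce a test of Petrovskii type. We also show that large solutions need not be unique, and we give a capacitary condition for uniqueness.
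\end{abstract}

\section{Introduction}
This paper deals with boundary blow-up for nonnegative solutions $u\in C^{2,1}(O)$ of
\begin{equation}\label{pow}
\partial_tu-\Delta u+u^q=0,\qquad q>1,
\end{equation}
and of
\begin{equation}\label{exp}
\partial_tu-\Delta u+e^u-1=0,
\end{equation}
in an open set $O\subset\R^{N+1}$, $N\geq1$, on which no regularity is imposed. For $z=(x,t)$ put
\[
Q_r(z)=B_r(x)\times(t-r^2,t),\qquad \tilde Q_r(z)=B_r(x)\times(t-r^2,t+r^2).
\]
The parabolic boundary $\partial_pO$ consists of the points $z\in\partial O$ such that every $Q_r(z)$ meets $O^c$. A solution \emph{blows up} at $z\in\partial O$ if $u(z')\to\infty$ as $z'\to z$ in $O$. It is \emph{large} if it blows up at every point of $\partial_pO$. Each equation has a maximal solution $U_O$, so a large solution exists exactly when $U_O$ is large.

For $-\Delta u+u^q=0$, a Wiener test for the existence of large solutions was found by Dhersin and Le Gall \cite{DL1} when $q=2$, and by Labutin \cite{La} for all $q\ge N/(N-2)$. Marcus and V\'eron \cite{MV2} obtained sharp two-sided estimates of the maximal solution, a pointwise test, and uniqueness under a hypothesis on the fine interior of the complement.

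For \eqref{pow} with $q=2$, super-Brownian motion is available. Dhersin and Le Gall \cite{DL2} proved a Kolmogorov test for domains of revolution. Delmas and Dhersin \cite{DD} then characterized blow-up at a given point by means of a capacity which depends on that point and is not translation invariant. For other exponents, the initial blow-up on a subset of $\{t=0\}$ is studied in \cite{MV3}, and uniqueness in cylinders in \cite{AV}.

General bounded open sets were considered by Nguyen and V\'eron \cite{NV}. Let $q'=\frac q{q-1}$ and $q_*=\frac{N+2}N$. For a compact set $K$, let $\Cp_{2,1,q'}(K)$ be the infimum of $\|\varphi\|_{W^{2,1}_{q'}(\R^{N+1})}^{q'}$ over smooth functions $\varphi\geq1$ near $K$. All capacities below are extended to arbitrary sets by taking the supremum over compact subsets. They proved, for $N\ge2$ and $q>q_*$, or $N\geq3$ and $q=q_*$, that \eqref{pow} has a large solution if
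\begin{equation}\label{NVs}
\int_0^1\frac{\Cp_{2,1,q'}\big(O^c\cap(B_{r/30}(x)\times(t-30r^2,t-r^2))\big)}{r^N}\frac{dr}r=\infty
\end{equation}
for all $(x,t)\in\partial_pO$. In the other direction, for $N\ge 2$ and $q\geq q_*$, the existence of a large solution implies
\begin{equation}\label{NVn}
\int_0^1\frac{\Cp_{2,1,q'}(O^c\cap Q_r(x,t))}{r^N}\frac{dr}r=\infty
\end{equation}
at these points. They also gave a sufficient condition for \eqref{exp}, and they asked whether the large solution of \eqref{pow} is unique whenever it exists.

Our purpose is to replace \eqref{NVs} and \eqref{NVn} by one condition which is both necessary and sufficient. As in the linear test of Evans and Gariepy \cite{EG}, it must take into account the exact Gaussian decay of the heat kernel
\[
\HH(y,\tau)=(4\pi\tau)^{-N/2}e^{-|y|^2/4\tau}\chi_{\{\tau>0\}}.
\]
We therefore measure capacity on the cylinders on which $\HH$ is essentially constant. Given $z\in\R^{N+1}$, $y\in\R^N$ and $\tau>0$, set
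\begin{equation}\label{rho}
w=z-(y,\tau),\qquad \rho=\frac{\tau}{8\sqrt{\tau+|y|^2}}.
\end{equation}
For $E\subset\R^{N+1}$ let $E_w=\{(x',t')\in\tilde Q_1(0):w+(\rho x',\rho^2t')\in E\}$, which is the set $E\cap\tilde Q_\rho(w)$ rescaled to unit size, and define
\begin{equation}\label{W}
W_E(z)=\int_0^\infty\!\!\int_{\R^N}\HH(y,\tau)\,\frac{\Cp_{2,1,q'}(E_w)}{\rho^{2q'}}\,dy\,d\tau .
\end{equation}

\begin{theorem}\label{T1}
Let $N\geq1$, $q>1$, let $O\subset\R^{N+1}$ be open, and let $U_O$ be the maximal solution of \eqref{pow}.

\noindent(i) There is $C=C(N,q)$ such that
\[
C^{-1}W_{O^c}(z)\leq\liminf_{O\ni z'\to z}U_O(z')\leq C\,W_{O^c}(z)\qquad\text{for all }z\in\overline O.
\]
In particular, $C^{-1}W_{O^c}\le U_O\le CW_{O^c}$ in $O$.

\noindent(ii) Equation \eqref{pow} has a large solution in $O$ if and only if $W_{O^c}(z)=\infty$ for every $z\in\partial_pO$.
\end{theorem}

When $q>q_*$, the scaling of the capacity \cite[Proposition 2.5]{NV} turns the test into
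\[
\int_0^1\!\!\int_{\R^N}\HH(y,\tau)\,\frac{\Cp_{2,1,q'}(O^c\cap\tilde Q_\rho(w))}{\rho^{N+2}}\,dy\,d\tau=\infty .
\]
When $q<q_*$, points have positive capacity. The factor $\Cp_{2,1,q'}(E_w)$ in \eqref{W} may then be replaced by $1$ if $E$ meets $\tilde Q_\rho(w)$, and by $0$ otherwise.

The test does not depend on the homogeneity of the absorption. Consider
\begin{equation}\label{gen}
\partial_tu-\Delta u+g(u)=0,
\end{equation}
where
\begin{equation}\label{G}
\begin{gathered}
g\in C^1([0,\infty))\text{ is convex},\quad g(0)=0,\quad g>0\text{ on }(0,\infty),\\
r^{-\sigma}g(r)\text{ is nondecreasing for some }\sigma>1 .
\end{gathered}
\end{equation}
Let $\Phi(s)=\sup_{r\geq0}(rs-g(r))$. For $K$ compact and $\rho>0$, define the Orlicz capacity
\[
\Cp_{\Phi,\rho}(K)=\inf\Big\{\int\Phi\big(|\partial_t\varphi+\Delta\varphi|+\rho^{-2}|\varphi|\big):\varphi\in C_c^\infty(\R^{N+1}),\ \varphi\geq1\text{ on }K\Big\}.
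\]
With $w$ and $\rho$ as in \eqref{rho}, and $0<T\leq\infty$, put
\begin{equation}\label{WPhi}
\cW^T_E(z)=\int_0^T\!\!\int_{\R^N}\HH(y,\tau)\,\frac{\Cp_{\Phi,\rho}(E\cap\tilde Q_\rho(w))}{\rho^{N+2}}\,dy\,d\tau .
\end{equation}

\begin{theorem}\label{T2}
Let $N\geq1$ and let $O\subset\R^{N+1}$ be open.

\noindent(i) Assume \eqref{G}, and let $U_O$ be the maximal solution of \eqref{gen}. For $z\in\partial O$ the following are equivalent:
\begin{itemize}
\item[(a)] $U_O$ blows up at $z$;
\item[(b)] $\inf_{O\cap Q_r(z)}U_O\to\infty$ as $r\to0$, where $\inf\emptyset=\infty$;
\item[(c)] $\cW^1_{O^c}(z)=\infty$.
\end{itemize}
Hence \eqref{gen} has a large solution if and only if $\cW^1_{O^c}=\infty$ on $\partial_pO$.

\noindent(ii) Equation \eqref{exp} has a large solution if and only if $\cW^1_{O^c}=\infty$ on $\partial_pO$, with $\Phi(s)=(1+s)\log(1+s)-s$.
\end{theorem}

In \cite{NV} the boundary condition is written in the form (b). By (i), both forms lead to the same existence problem. For domains of revolution the test becomes explicit.

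\begin{corollary}\label{Pet}
Let $\kappa:(0,1]\to[1,\infty)$ be continuous and nonincreasing, with $\sqrt\tau\kappa(\tau)\to0$ as $\tau\to0$, and let
\[
O=\{(x,t):-1<t<0,\ |x|<\sqrt{-t}\,\kappa(-t)\}.
\]
Equation \eqref{gen}, or \eqref{exp}, has a large solution in $O$ if and only if, for the corresponding $\Phi$,
\[
\int_0^1\kappa(\tau)^{N-2}e^{-\kappa(\tau)^2/4}\,\Phi\Big(\frac{\kappa(\tau)^2}\tau\Big)\,d\tau=\infty .
\]
\end{corollary}

For \eqref{pow} this reads $\int_0^1\tau^{-q'}\kappa^{N-2+2q'}e^{-\kappa^2/4}d\tau=\infty$, which is the test of \cite{DL2} when $q=2$. If $\kappa^2=a\log\frac1\tau$ near $0$, a large solution exists exactly when $a\leq\frac4{q-1}$. On the other hand, for every $a>0$, condition \eqref{NVs} fails at the vertex. Condition \eqref{NVn} holds there for $q\ge q_*$, by \cite[Proposition 2.5]{NV} and the bound $|O^c\cap Q_r(0)|\geq cr^{N+2}/\log\frac1r$. Thus neither condition characterizes existence. For \eqref{exp} and $\kappa^2=a\log\log\frac1\tau$ near $0$, a large solution exists exactly when $a\leq8$.

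Our last result concerns uniqueness. Let $\partial_sO$ be the set of points of $\partial O\setminus\partial_pO$ which are limits of points of $O$ with later times. A horizontal slit is an example, and no boundary condition is prescribed on it. To exclude this obvious source of non-uniqueness we assume that $\partial_sO$ is polar, that is, $\HH*\nu=\infty$ on $\partial_sO$ for some finite positive measure $\nu$. Countable sets are polar.

\begin{theorem}\label{T3}
Consider equation \eqref{pow}. In (i) and (ii), $O$ is a bounded open set such that $\partial_sO$ is polar, and $E=\R^{N+1}\setminus\overline O$.

\noindent(i) If $W_{O^c}\leq A\,W_E$ in $O$ for some constant $A$, there is at most one large solution. When $W_E=\infty$ on $\partial_pO$, this condition is also necessary for uniqueness.

\noindent(ii) If $q<q_*$ and $\partial O=\partial\overline O$, there is at most one large solution.

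\noindent(iii) Let $N\geq2$. For every $q>1$ there is a bounded cylinder $O$, with $\partial_sO=\emptyset$, which carries a continuum of large solutions. For every $q\geq q_*$ the same occurs in a bounded open set with $\partial O=\partial\overline O$ and $\partial_sO$ countable.
\end{theorem}

So the uniqueness question of \cite{NV} has a negative answer, and the exponent $q_*$ in (ii) is optimal. We do not obtain a characterization of uniqueness when $W_E$ is finite somewhere on $\partial_pO$.

The proofs pass through a capacity $\cC_z$ with pole at $z$. For $q=2$ it is a dual form of the capacity of \cite{DD}, and Propositions \ref{low} and \ref{up} extend the result of that paper. Test functions of the form $(1-\phi)^k$ go back to Baras and Pierre \cite{BP}, and Orlicz capacities were used for removability problems by Kuznetsov \cite{Ku}. The main new ingredients are the weighted estimates of Proposition \ref{lin} and the localization of $\cC_z$ at the scale $\rho$ in Proposition \ref{loc}.

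\section{Preliminaries}
From now on $g$ satisfies \eqref{G}, and $p=\frac\sigma{\sigma-1}$. We write $A\lesssim B$ if $A\leq CB$ with $C=C(N,p)$, and $A\asymp B$ if $A\lesssim B\lesssim A$. By the \emph{power case} we mean $g(r)=r^q$, in which $p=q'$ and $\Phi(s)=c_qs^{q'}$.

The function $\Phi$ is convex and increasing. The quotient $\Phi(s)/s$ tends to $0$ at $0$ and to $\infty$ at $\infty$. Since $g(\lambda r)\geq\lambda^\sigma g(r)$ for $\lambda\geq1$, we have
\begin{equation}\label{D2}
\Phi(\lambda s)\leq\lambda^p\Phi(s)\quad(\lambda\geq1),\qquad s\Phi'(s)\leq p\,\Phi(s),
\end{equation}
where $\Phi'$ is the right derivative. In particular $\Phi(a+b)\lesssim\Phi(a)+\Phi(b)$, and $\Cp_{\Phi,\rho}\asymp\Cp_{\Phi,\rho'}$ if $\rho\asymp\rho'$. Moreover $\Cp_{\Phi,\rho}(K)$ is continuous in $\rho$, so the integrand in \eqref{WPhi} is lower semicontinuous. The definition and a cut-off function give
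\begin{equation}\label{capb}
|E|\,\Phi(\rho^{-2})\leq\Cp_{\Phi,\rho}(E)\lesssim\rho^{N+2}\Phi(\rho^{-2})\quad\text{for Borel sets }E\subset\tilde Q_\rho(w).
\end{equation}
In the power case, scaling and the classical estimate $\|\varphi\|_{W^{2,1}_p}\lesssim\|\partial_t\varphi+\Delta\varphi\|_{L^p}+\|\varphi\|_{L^p}$ show that the integrands in \eqref{W} and \eqref{WPhi} are comparable. Hence
\begin{equation}\label{WW}
W_E\asymp\cW^\infty_E .
\end{equation}

Subsolutions and supersolutions are understood to be continuous and nonnegative, with the inequality holding in the sense of distributions. The maximum of two subsolutions is a subsolution, and the sum of two supersolutions is a supersolution. The following facts are standard, and hold for \eqref{exp} as well.

\begin{lemma}\label{perron}
For each subsolution $v$ in $O$ there is a solution $[v]\geq v$ which lies below every supersolution that dominates $v$. Increasing limits of solutions are solutions. There is a maximal solution $U_O$, and it dominates all subsolutions.
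\end{lemma}
\begin{proof}
As in \cite[Proposition 3.1]{NV}, exhaust $O$ by finite unions of dyadic parabolic cubes, and solve on each of them the Cauchy--Dirichlet problem with data $v$. By comparison, these solutions increase with the domain, lie above $v$, and lie below every supersolution that dominates $v$. Since $g(r)\geq cr^\sigma$ for $r\geq1$, the Keller--Osserman barrier of \cite[Section 3]{NV} bounds all solutions locally uniformly, and interior estimates give compactness. This proves the first two assertions. Applying the first one to the maximum of two solutions, we see that the solutions form an upward directed family. Its supremum is $U_O$.
\end{proof}

We now fix a point $z$ and use $(y,\tau)=z-w$ as coordinates on the past $\{\tau>0\}$ of $z$. In these coordinates $-\partial_t-\Delta$ becomes $\partial_\tau-\Delta$. We write
\[
h=\HH(y,\tau),\qquad\eta=\frac{|y|^2}\tau,\qquad Q^a_w=\tilde Q_{a\rho(w)}(w),
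\]
so that $\rho^{-2}=64(1+\eta)/\tau$. Integrals with no indicated domain are taken over $\{\tau>0\}$. Let $d$ be the parabolic distance, whose open balls are the cylinders $\tilde Q_r$. For $0<\delta,T<\infty$, the Gaussian decay of $h$ and \eqref{D2} give
\begin{equation}\label{tail}
\int_{\{d(w,z)>\delta,\ \tau<T\}}h\,\Phi(\rho^{-2})<\infty,\qquad\int_{\{d(w,z)>\delta\}}h\,\rho^{-2p}\asymp\delta^{2-2p}.
\end{equation}

\begin{lemma}\label{geo}
We have $|\rho(w)-\rho(w')|\leq\frac14d(w,w')$. On $Q^2_w$ there holds
\[
\tfrac12\rho(w)\leq\rho\leq\tfrac32\rho(w),\quad|\tau-\tau(w)|\leq\tfrac1{16}\tau(w),\quad\frac{|y|}\tau\leq\frac1{4\rho(w)},\quad h\asymp h(w).
\]
For $a\in\{\frac12,1,2\}$ and every measurable $G\geq0$,
\begin{equation}\label{avg}
\int\frac{h(w)}{\rho(w)^{N+2}}\Big(\int_{Q^a_w}G\Big)dw\asymp\int hG .
\end{equation}
\end{lemma}
\begin{proof}
The function $\ell=8\rho$ satisfies $|\nabla\ell|\leq1$ and $0\leq\partial_\tau\ell^2\leq1$, which gives the first claim. The bounds on $Q^2_w$ follow, since $\ell^2\leq\tau$, $|y|/\tau\leq1/\ell$, and $|\nabla\log h|^2+|\partial_\tau\log h|\lesssim\ell^{-2}$. For fixed $w'$, the set $\{w:w'\in Q^a_w\}$ lies between $Q^{a/2}_{w'}$ and $Q^{2a}_{w'}$, and on it $h\asymp h(w')$ and $\rho\asymp\rho(w')$. Now \eqref{avg} follows from Fubini's theorem.
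\end{proof}

Define, with the convolution taken in the variables $(y,\tau)$,
\[
\cA\phi=h^{-1}(\partial_\tau-\Delta)(h\phi)=\partial_\tau\phi-\Delta\phi+\frac y\tau\cdot\nabla\phi,\qquad\cP f=h^{-1}\,\HH*(hf).
\]
Let $\cD$ be the set of nonnegative functions in $C_c^\infty(\{\tau>0\})$. For $f\in\cD$ the function $\phi=\cP f$ solves $\cA\phi=f$, and
\[
\phi(y,\tau)=\int_0^\tau\Big(e^{\frac{s(\tau-s)}\tau\Delta}f(\cdot,s)\Big)\Big(\frac s\tau\,y\Big)ds .
\]
Thus $\phi$ is smooth and nonnegative, it vanishes for small $\tau$, and $\phi$, $\nabla\phi$, $D^2\phi$ are bounded. Since $h$ has mass $T$ on $\{\tau<T\}$, Jensen's inequality gives
\begin{equation}\label{mass}
\int_{\R^N}(h\phi)(y,T)\,dy=\int_{\{\tau<T\}}hf\leq T\,\Phi^{-1}(M/T)\qquad\text{if }\int h\,\Phi(f)\leq M .
\end{equation}
The right-hand side tends to $0$ as $T\to0$.

\begin{proposition}\label{lin}
Let $f\in\cD$, $\phi=\cP f$ and $\Gamma f=|\nabla\phi|^2/(1+\phi)^2$.

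\noindent(i) For every $m>1$, $\displaystyle\int h\rho^{-2m}\phi^m\leq C(N,m)\int hf^m$.

\noindent(ii) $\displaystyle\int h\,\Phi(\Gamma f)\lesssim\int h\,\Phi(f)$.

\noindent(iii) If $\displaystyle\int_{\{\tau<T\}}hf\leq\frac18$, then $\displaystyle\int_{\{\tau<T,\ \phi>1/2\}}h\,\Phi(\rho^{-2})\lesssim\int h\,\Phi(f)$.
\end{proposition}
The proof is postponed to the Appendix.

\section{Maximal solutions}
For a compact set $K\subset\{\tau>0\}$ define
\[
\cC_z(K)=\inf\Big\{\int h\,\Phi(f):f\in\cD,\ \cP f\geq1\text{ on }K\Big\}.
\]
We first estimate the maximal solution from both sides by $\cC_z$, and then compare $\cC_z$ with the Wiener integral.

\begin{proposition}\label{low}
If $0<2^pM<\cC_z(K)$, there is a subsolution $v$ of \eqref{gen} in $\R^{N+1}\setminus K$ with $v(z)\geq M$. Consequently, if $K\subset O^c$ and $z\in\overline O$, then
\begin{equation}\label{lowb}
\liminf_{O\ni z'\to z}U_O(z')\geq2^{-p}\,\cC_z(K).
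\end{equation}
\end{proposition}
\begin{proof}
Let $\mathcal M$ be the set of positive measures $\mu$ on $K$ with $\int h\,d\mu=2M$. It is convex and weak-$*$ compact. The function
\[
J(\mu,f)=\int(1-\cP f)\,h\,d\mu+\int h\,\Phi(f)
\]
is continuous and affine in $\mu\in\mathcal M$, and convex in $f\in\cD$. By the minimax theorem \cite{Fa}, $\max_\mu\inf_fJ=\inf_f\max_\mu J$.

Suppose that this value is less than $M$. Then there is $f\in\cD$ such that $a=\min_K\cP f$ satisfies $\int h\Phi(f)<(2a-1)M$. In particular $a>\frac12$, and $f/a$ is admissible for $\cC_z(K)$. If $a\geq1$, convexity gives $\int h\Phi(f/a)\leq2M$. If $a<1$, \eqref{D2} gives $\int h\Phi(f/a)\leq2^pM$. Both contradict the hypothesis. Hence some $\mu\in\mathcal M$ satisfies $\inf_fJ(\mu,f)\geq M$.

Let $V=\HH*\mu$, in the original variables. By Fubini's theorem, $\int(\cP f)h\,d\mu=\int hfV$. Therefore $\int h\,(fV-\Phi(f))\leq M$ for all $f\in\cD$, and by mollification for all bounded $f\geq0$ with compact support in $\{\tau>0\}$. Take $f=g'(V)$ on the part of a compact set where $V\leq n$, and $f=0$ elsewhere. Since $rg'(r)-\Phi(g'(r))=g(r)$, monotone convergence gives
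\[
\int h\,g(V)\leq M .
\]
Thus $g(V)$ is integrable near $K$. It is also bounded outside each neighborhood of $K$, and it vanishes at early times. Hence $v_0=V-\HH*g(V)$ is continuous off $K$, where it satisfies $\partial_tv_0-\Delta v_0=-g(V)$ and $v_0\leq V$. So $v=(v_0)_+$ is a subsolution off $K$, and $v(z)\geq2M-M$. Finally, \eqref{lowb} holds because $U_O\geq v$ and $v$ is continuous at $z$.
\end{proof}

\begin{proposition}\label{up}
Let $z\in\overline O$, $R>0$, $O_R=O\cap\tilde Q_R(z)$ and
\[
K_\varepsilon=O_R^c\cap\{|y|\leq R,\ \varepsilon\leq\tau\leq R^2\}.
\]
Assume that $\cC_z(K_\varepsilon)<M$ for all $\varepsilon\in(0,R^2)$. Then for every small $\varepsilon$ there is a point of $O$, with $\tau=\varepsilon$ and $|y|<\sqrt\varepsilon$, at which $U_O\lesssim M$.
\end{proposition}
\begin{proof}
Choose $f\in\cD$ with $\int h\Phi(f)<M$ and $\phi=\cP f>1$ on $K_\varepsilon$. Set $u=U_O$, $k=2p+2$ and $\xi=(1-\phi)_+^k$. Then $\xi$ is of class $C^2$ and vanishes near $\partial O_R\cap\{\tau\geq\varepsilon\}$. Multiply the equation by $h\xi$ and integrate by parts over $D=O_R\cap\{\tau>\varepsilon\}$. This gives
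\begin{equation}\label{ibp}
\int_{O_R\cap\{\tau=\varepsilon\}}h\xi u\,dy+\int_Dh\xi\,g(u)=\int_Dhu\,(-\cA\xi).
\end{equation}
Here
\[
-\cA\xi=k(1-\phi)_+^{k-1}f+k(k-1)(1-\phi)_+^{k-2}|\nabla\phi|^2\leq C(1-\phi)_+^{k-2}(f+\Gamma f).
\]
Where $\phi<1$, Young's inequality, \eqref{D2} and $k\geq2p$ yield
\[
u\,(-\cA\xi)\leq\xi g(u)+\xi\,\Phi\Big(\frac{C(f+\Gamma f)}{(1-\phi)^2}\Big)\leq\xi g(u)+C'\big(\Phi(f)+\Phi(\Gamma f)\big).
\]
By \eqref{ibp} and Proposition \ref{lin}(ii),
\begin{equation}\label{slice}
\int_{O_R\cap\{\tau=\varepsilon\}}h\xi u\,dy\lesssim M .
\end{equation}
By \eqref{mass}, the integral of $h\phi$ over $\{\tau=\varepsilon\}$ tends to $0$ with $\varepsilon$. For small $\varepsilon$, the set $\{|y|<\sqrt\varepsilon:\phi(y,\varepsilon)<\frac12\}$ therefore has measure at least $c(N)>0$ with respect to $h\,dy$. This set avoids $K_\varepsilon$, so it lies in $O_R$, and $\xi\geq2^{-k}$ on it. The conclusion follows from \eqref{slice}.
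\end{proof}

\begin{proposition}\label{loc}
Let $K\subset\{\tau>0\}$ be compact.

\noindent(i) $\cC_z(K)\lesssim\cW^\infty_K(z)$.

\noindent(ii) For each $M>0$ there is $T>0$, depending only on $M$ and $\Phi$, such that $\cC_z(K)<M$ implies $\cW^T_K(z)\lesssim M$.

\noindent(iii) In the power case, $\cC_z(K)\asymp W_K(z)$.
\end{proposition}
\begin{proof}
{\it Step 1. A covering.} Take a maximal family of points $w_j\in\{\tau>0\}$ such that the cylinders $Q^{1/8}_{w_j}$ are disjoint, and put $\rho_j=\rho(w_j)$. If $Q^{1/8}_w$ meets $Q^{1/8}_{w_j}$, then Lemma \ref{geo} gives $\rho(w)\leq2\rho_j$, so that $w\in Q^{3/8}_{w_j}$. Hence the cylinders $Q^{3/8}_{w_j}$ cover $\{\tau>0\}$. A comparison of volumes shows that the $Q^2_{w_j}$ are locally finite and have bounded overlap.

Only finitely many of the sets $K_j=K\cap\overline{Q^{3/8}_{w_j}}$ are nonempty, and $K_j\subset Q^1_w$ for all $w\in Q^{1/8}_{w_j}$. Therefore
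\begin{equation}\label{sum}
\sum_jh(w_j)\Cp_{\Phi,\rho_j}(K_j)\lesssim\cW^\infty_K(z).
\end{equation}

{\it Step 2. Proof of (i).} For each nonempty $K_j$ let $\varphi_j$ be admissible for $\Cp_{\Phi,\rho_j}(K_j)$, and set $e_j=|(\partial_\tau-\Delta)\varphi_j|+\rho_j^{-2}|\varphi_j|$. With $G_j=e^{-\tau/\rho_j^2}\HH$ we have
\[
\varphi_j=G_j*(\partial_\tau-\Delta+\rho_j^{-2})\varphi_j,\qquad\|\nabla G_j\|_{L^1}=C(N)\rho_j .
\]
Jensen's inequality then gives $\int_{\R^{N+1}}\Phi(\rho_j^{-1}|\nabla\varphi_j|)\lesssim\int_{\R^{N+1}}\Phi(e_j)$.

Let $\zeta_j\in C_c^\infty(Q^2_{w_j})$ be a standard cut-off function equal to $1$ on $Q^1_{w_j}$, and put $\psi_j=\zeta_j\varphi_j$. By Lemma \ref{geo}, $|\cA\psi_j|\lesssim e_j+\rho_j^{-1}|\nabla\varphi_j|$. Since $\psi_j=\cP\cA\psi_j$, the function $f_0=\sum_j|\cA\psi_j|$ satisfies $\cP f_0\geq\max_j\psi_j\geq1$ on $K$. By bounded overlap,
\[
\int h\,\Phi(f_0)\lesssim\sum_jh(w_j)\int_{\R^{N+1}}\Phi(e_j).
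\]
The function $f_0$ is continuous with compact support, so it is a uniform limit of larger functions in $\cD$ supported in a fixed compact subset of $\{\tau>0\}$. Taking the infimum over the $\varphi_j$ and using \eqref{sum}, we obtain (i).

{\it Step 3. Proof of (ii) and (iii).} Let $f$ be admissible for $\cC_z(K)$, and $\phi=\cP f$. Fix a smooth function $\theta:\R\to[0,1]$ which vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. Given $w$, let $\zeta\in C_c^\infty(Q^2_w)$ be a standard cut-off function equal to $1$ on $Q^1_w$. Then $\varphi=\zeta\,\theta(\phi)$ equals $1$ on $K\cap Q^1_w$. Using $(\partial_\tau-\Delta)\phi=f-\frac y\tau\cdot\nabla\phi$ and Lemma \ref{geo}, we find on $Q^2_w$
\begin{align*}
|(\partial_\tau-\Delta)\varphi|+\rho(w)^{-2}|\varphi|
&\lesssim f+\big(|\nabla\phi|^2+\rho^{-1}|\nabla\phi|\big)\chi_{\{\frac12<\phi<1\}}+\rho^{-2}\chi_{\{\phi>\frac12\}}\\
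&\lesssim f+\Gamma f+\rho^{-2}\chi_{\{\phi>\frac12\}} .
\end{align*}
This bounds $\Cp_{\Phi,\rho(w)}(K\cap Q^1_w)$. By \eqref{avg} and Proposition \ref{lin}(ii), for $0<T\leq\infty$,
\begin{equation}\label{key}
\cW^T_K(z)\lesssim\int h\,\Phi(f)+\int_{\{\tau<2T,\ \phi>1/2\}}h\,\Phi(\rho^{-2}).
\end{equation}
For (ii), take $f$ with $\int h\Phi(f)<M$, and choose $T$ so that $2T\,\Phi^{-1}(M/2T)\leq\frac18$. By \eqref{mass} and Proposition \ref{lin}(iii), the last integral in \eqref{key} is $\lesssim M$.

In the power case take $T=\infty$. The last integral in \eqref{key} is $\lesssim\int h\rho^{-2p}\phi^p$, which is $\lesssim\int hf^p$ by Proposition \ref{lin}(i). Together with (i) and \eqref{WW}, this proves (iii).
\end{proof}

\section{Large solutions}
We write $F=O^c$. If a set $E$ is open or closed, then $E\cap\{\tau>0\}$ is exhausted by a sequence of compact sets which eventually contains each of its compact subsets. By monotone convergence,
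\begin{equation}\label{inner}
\cW^T_E(z)=\sup\{\cW^T_K(z):K\subset E\cap\{\tau>0\},\ K\text{ compact}\},
\end{equation}
and the same holds for $W_E$.

\subsection{Proof of Theorem \ref{T1}}
The lower bound in (i) follows from \eqref{lowb}, Proposition \ref{loc}(iii) and \eqref{inner}.

For the upper bound we use the notation of Proposition \ref{up}. Since $\rho(w)\leq d(w,z)/8$, the sets $O_R^c$ and $F$ coincide in $Q^1_w$ whenever $d(w,z)\leq R/2$. Proposition \ref{loc}(iii), \eqref{capb} and \eqref{tail} give
\[
\cC_z(K_\varepsilon)\lesssim W_{O_R^c}(z)\lesssim W_F(z)+R^{2-2q'}.
\]
By Proposition \ref{up}, $\liminf_{z'\to z}U_O(z')\lesssim W_F(z)+R^{2-2q'}$. Letting $R\to\infty$ proves (i), and (ii) is an immediate consequence.

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{Pet}}
\begin{proof}[Proof of Theorem \ref{T2}]
(i) Clearly (a) implies (b).

Suppose that (c) fails, and take $R=1$ in Proposition \ref{up}. The integrand of $\cW^\infty_{K_\varepsilon}(z)$ vanishes for $\tau\ge2$. It is at most the integrand of $\cW^1_F(z)$ where $d(w,z)\leq\frac12$, and it is $\lesssim h\Phi(\rho^{-2})$ everywhere. By \eqref{tail} and Proposition \ref{loc}(i), $\cC_z(K_\varepsilon)$ is bounded independently of $\varepsilon$. Proposition \ref{up} shows that (b) fails.

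Suppose that (a) fails. By \eqref{lowb}, there is $M$ such that $\cC_z(K)<M$ for all compact sets $K\subset F\cap\{\tau>0\}$. By Proposition \ref{loc}(ii) and \eqref{inner}, $\cW^T_F(z)<\infty$ for some $T>0$. The range $T\leq\tau<1$ contributes a finite amount, by \eqref{capb} and \eqref{tail}. So (c) fails.

(ii) The function $g(r)=e^r-1-r$ satisfies \eqref{G} with $\sigma=2$, and its conjugate is $(1+s)\log(1+s)-s$. Every solution of \eqref{exp} is a subsolution of \eqref{gen}. Conversely, let $u$ solve \eqref{gen}. For $r\geq2$ we have $\frac12g(r)\geq\frac14e^r\geq e^{r/2-1}$, so $(\frac u2-1)_+$ is a subsolution of \eqref{exp}. By Lemma \ref{perron} the two maximal solutions blow up at the same points, and (i) applies.
\end{proof}

\begin{remark}\label{dens}
By \eqref{capb} and \eqref{avg},
\begin{equation}\label{vol}
\cW^1_F(z)\gtrsim\int_{F\cap\{0<\tau<1/2\}}h\,\Phi(\rho^{-2}).
\end{equation}
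Suppose that $F$ fills a fixed proportion of $\{|y|<r,\ r^2<\tau<2r^2\}$ along a sequence $r\to0$. Then the right-hand side is at least $cr^2\Phi(r^{-2})$, which tends to $\infty$. Hence $U_O$ blows up at $z$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{Pet}]
Use the coordinates attached to the vertex $z=0$. Since $\kappa$ is nonincreasing, $F$ has the following property: if $(y',\tau')\in F$ with $\tau'>0$, then $F$ contains every $(y,\tau)$ with $\tau\geq\tau'$ and $|y|/\sqrt\tau\geq|y'|/\sqrt{\tau'}$. So Remark \ref{dens} applies at the lateral boundary points, and it clearly applies on the bottom. It remains to examine the vertex.

Let $(y',\tau')\in F\cap Q^1_w$ and $\rho=\rho(w)$. Since $|y'|/\tau'\leq1/(4\rho)$, the property above shows that $F\cap Q^2_w$ contains
\[
\{|y-y'|<\rho,\ |y|\geq|y'|+\rho/2,\ \tau'\leq\tau\leq\tau'+\rho^2\}.
\]
This set has measure $\gtrsim\rho^{N+2}$. By \eqref{capb}, $\Cp_{\Phi,\rho}(F\cap Q^1_w)\lesssim\Phi(\rho^{-2})|F\cap Q^2_w|$ for every $w$. From \eqref{avg}, \eqref{tail} and \eqref{vol} we deduce that $\cW^1_F(0)=\infty$ if and only if $\int_{F\cap\{0<\tau<1\}}h\Phi(\rho^{-2})=\infty$. Finally, \eqref{D2} gives
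\[
\int_{|y|\geq\sqrt\tau\kappa}h\,\Phi(\rho^{-2})\,dy\asymp\int_\kappa^\infty r^{N-1}e^{-r^2/4}\Phi\Big(\frac{r^2}\tau\Big)dr\asymp\kappa^{N-2}e^{-\kappa^2/4}\Phi\Big(\frac{\kappa^2}\tau\Big),
\]
and the corollary follows from Theorem \ref{T2}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
{\it Step 1. A large solution $u$ dominates every bounded subsolution $v$.} Let $\HH*\nu=\infty$ on $\partial_sO$, let $\delta>0$, and put
\[
\psi=(v-u)_+-\delta\,\HH*\nu-\delta .
\]
This function is upper semicontinuous and subcaloric in $O$, and it is negative near each point of $\partial_pO\cup\partial_sO$.

Suppose that $S=\{\psi>0\}$ is nonempty, and let $t_0$ be the infimum of the times of its points. Each point of the compact set $\overline S\cap\partial O$ lies outside $\partial_pO\cup\partial_sO$, so it can be approached in $O$ only from strictly earlier times. Hence $\overline S\cap\partial O\subset\{t>t_1\}$ for some $t_1>t_0$. Then $\psi_+$, extended by zero, is subcaloric in $\{t<t_1\}$ and has bounded support. It vanishes there by the maximum principle, which contradicts the choice of $t_0$. Thus $\psi\leq0$. Letting $\delta\to0$ gives $v\leq u$ almost everywhere, hence everywhere.
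\smallskip

{\it Step 2. Sufficiency in (i).} Let $u$ be a large solution, $z\in O$, and $K\subset E\cap\{\tau>0\}$ compact. The subsolutions of Proposition \ref{low} are continuous on $\overline O$, hence bounded in $O$. By Step 1 and Proposition \ref{loc}(iii), $u(z)\gtrsim W_K(z)$. So $u\gtrsim W_E$ by \eqref{inner}, and Theorem \ref{T1} gives $U_O\lesssim A\,u$.

We conclude by a convexity argument of Marcus and V\'eron \cite{MV1}. Let $C_0\geq1$ be the least constant such that $U_O\leq C_0u$ for all large solutions $u$, and let $\delta=1/(2C_0)$. If $u$ is large, then $\bar u=(1+\delta)u-\delta U_O\geq u/2$. Since $u$ is a convex combination of $\bar u$ and $U_O$, the function $\bar u$ is a supersolution. The function $u/2$ is a subsolution, so $[u/2]$ is a large solution below $\bar u$. Therefore $U_O\leq C_0\bar u$, that is,
\[
U_O\leq\frac{C_0(1+\delta)}{1+C_0\delta}\,u .
\]
If $C_0>1$, this constant is smaller than $C_0$, which is impossible. Hence $C_0=1$ and $u=U_O$.
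\smallskip

{\it Step 3. Necessity in (i), and proof of (ii).} Let $K_n$ be a compact exhaustion of $E$. The solutions $U_{K_n^c}$ increase in $O$ to a solution $u$, and $u\lesssim W_E$ by Theorem \ref{T1}. For $z\in\partial_pO$,
\[
\liminf_{O\ni z'\to z}u(z')\geq U_{K_n^c}(z)\gtrsim W_{K_n}(z)\to W_E(z).
\]
So $u$ is large if $W_E=\infty$ on $\partial_pO$. Uniqueness then forces $u=U_O$, and $W_F\lesssim U_O\lesssim W_E$ in $O$.

In (ii) we have $F=\overline E$, so an open cylinder meets $F$ if and only if it meets $E$. Since $2q'>N+2$, the space $W^{2,1}_{q'}$ embeds in $L^\infty$, and every nonempty subset of $\tilde Q_1(0)$ has capacity $\asymp1$. Hence $W_F\asymp W_E$, and (i) applies.
\smallskip

{\it Step 4. The first example in (iii).} Let $r=(x_1^2+x_2^2)^{1/2}$, $\Sigma=\{r=0\}\subset\R^{N+1}$, $Z=B_1(0)\times(0,1)$ and $O_0=Z\setminus\Sigma$. Then $\partial_sO_0=\emptyset$ and $\partial_pO_0\subset\partial_pZ\cup\Sigma$. By Remark \ref{dens}, $U_Z$ is large in $Z$. For $\lambda>0$ set
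\[
P_\lambda=\lambda\log\frac1r,\qquad A_\lambda=\sup_{0<r<1}rP_\lambda^q,\qquad v_\lambda=\big(P_\lambda-A_\lambda(1-r)\big)_+ .
\]
In $O_0$ the function $P_\lambda$ is positive and harmonic, hence a supersolution. Since $\Delta r=1/r$ and $A_\lambda/r\geq P_\lambda^q$, the function $v_\lambda$ is a subsolution. By Lemma \ref{perron}, there is a solution $u_\lambda$ in $O_0$ with
\[
\max\{U_Z,v_\lambda\}\leq u_\lambda\leq U_Z+P_\lambda .
\]
It is large. Along the segment $L=\{(r,0,\dots,0,\frac12):0<r<1\}$ we have $u_\lambda/\log\frac1r\to\lambda$ as $r\to0$. So the $u_\lambda$ are distinct.
\smallskip

{\it Step 5. The second example in (iii).} Let $q\geq q_*$. Choose distinct points $c_j\in O_0\setminus L$ whose set of accumulation points is $\Sigma\cap\overline Z$. Choose disjoint open Euclidean balls $D_j\subset\subset O_0\setminus L$ centered at $c_j$, with radii tending to $0$.

Points have zero $\Cp_{2,1,q'}$-capacity in this range of $q$. If a closed ball $K$ shrinks to $c_j$, then $W_K\to0$ at every point other than $c_j$, by \eqref{tail} and dominated convergence. By Theorem \ref{T1} and Dini's theorem, $U_{K^c}\to0$ uniformly on $\overline Z\setminus D_j$. We can therefore choose closed balls $K_j\subset D_j$ of positive radius such that $V_j=U_{K_j^c}\leq2^{-j}$ on $\overline Z\setminus D_j$.

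The set $O=O_0\setminus\bigcup_jK_j$ is open, and $\partial O=\partial\overline O$. The set $\partial_sO$ consists of the earliest points of the balls $K_j$. At all other points of $\partial K_j$, the solution $V_j$ blows up by Remark \ref{dens}. The series $\sum_jV_j$ converges locally uniformly in $O$. By Lemma \ref{perron}, there is a solution $u_\lambda$ in $O$ with
\[
\max\{U_Z,v_\lambda,\sup_jV_j\}\leq u_\lambda\leq U_Z+P_\lambda+\sum_jV_j .
\]
It is large, and again $u_\lambda/\log\frac1r\to\lambda$ along $L$. This completes the proof of Theorem \ref{T3}.

\section{Appendix}
\begin{proof}[Proof of Proposition \ref{lin}]
In Steps 1 and 2 the constants depend on $N$ and $m$.

{\it Step 1. Proof of (i).} We use a Schur test. Let $\varepsilon=1/(16Nm)$, $\beta(s)=s+\log(1+s)$, and
\[
X=\tau^{1/2}e^{\varepsilon\eta},\qquad Y=\big(\tau^{-1/2}e^{\beta(\varepsilon\eta)}\big)^{m-1}.
\]
Note that $Y\asymp(\rho^{-2}X)^{m-1}$. A direct computation gives
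\[
\frac{\cA X}X=\frac1\tau\Big(\frac12-2N\varepsilon+\varepsilon(1-4\varepsilon)\eta\Big)\gtrsim\rho^{-2}.
\]
With the derivatives of $\beta$ evaluated at $\varepsilon\eta$, and using $1\leq\beta'\leq2$ and $\beta''\leq0$, we also get
\begin{align*}
\frac{(-\partial_\tau-\Delta)Y}Y
&=\frac{m-1}\tau\Big(\frac12-2N\varepsilon\beta'+\varepsilon\beta'\eta\big(1-4(m-1)\varepsilon\beta'\big)-4\varepsilon^2\beta''\eta\Big)\\
&\geq\frac{m-1}\tau\Big(\frac14+\frac{\varepsilon\eta}2\Big)\gtrsim\rho^{-2}.
\end{align*}
By the maximum principle, a positive supersolution of the heat equation, or of its adjoint, dominates the potential of its source. Applying this to $hX$ and to $Y$, and writing $\check\HH(y,\tau)=\HH(y,-\tau)$, we obtain on $\{\tau>0\}$
\[
\cP(\rho^{-2}X)\lesssim X,\qquad\check\HH*(\rho^{-2}Y)\lesssim Y .
\]
By H\"older's inequality,
\[
\phi^m\leq\big(\cP(\rho^{-2}X)\big)^{m-1}\cP\big(f^m(\rho^{-2}X)^{1-m}\big)\lesssim X^{m-1}\cP(f^m/Y).
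\]
Hence
\[
\int h\rho^{-2m}\phi^m\lesssim\int\rho^{-2}Y\;\HH*(hf^m/Y)=\int\frac{hf^m}Y\;\check\HH*(\rho^{-2}Y)\lesssim\int hf^m .
\]

{\it Step 2. We claim that}
\begin{equation}\label{Gm}
\int h\,\Gamma f\leq\int hf,\qquad\int h\,(\Gamma f)^m\lesssim\int hf^m\quad\text{for all }m>1 .
\end{equation}
The function $\omega=\phi-\log(1+\phi)$ is nonnegative and satisfies $\cA\omega\leq f-\Gamma f$. Moreover $\int_{\{\tau<T\}}h\,\cA\omega=\int_{\R^N}(h\omega)(y,T)\,dy\geq0$. This gives the first inequality.

For the second we use a classical computation of Gagliardo--Nirenberg type. If $0\leq\psi\in C_c^\infty(\R^N)$, an integration by parts gives
\[
(m-1)\int_{\R^N}\frac{|\partial_i\psi|^{2m}}{(1+\psi)^m}=(2m-1)\int_{\R^N}\frac{|\partial_i\psi|^{2m-2}}{(1+\psi)^{m-1}}\,\partial_i^2\psi .
\]
By H\"older's inequality, $\int_{\R^N}|\nabla\psi|^{2m}(1+\psi)^{-m}\lesssim\int_{\R^N}|D^2\psi|^m$. Apply this at each time to $\psi=\zeta\phi$, where $\zeta\in C_c^\infty(Q^1_w)$ is a standard cut-off function equal to $1$ on $Q^{1/2}_w$. On $Q^2_w$ the drift of $\cA$ is bounded by $1/\rho(w)$. The interior $W^{2,1}_m$ estimate \cite[Chapter VII]{Li}, rescaled by $\rho(w)$, therefore gives
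\[
\int_{Q^{1/2}_w}(\Gamma f)^m\lesssim\int_{Q^1_w}\big(|D^2\phi|^m+\rho^{-m}|\nabla\phi|^m+\rho^{-2m}\phi^m\big)\lesssim\int_{Q^2_w}\big(f^m+\rho^{-2m}\phi^m\big).
\]
The claim follows from \eqref{avg} and (i).

{\it Step 3. Proof of (ii).} We interpolate between the two estimates \eqref{Gm}, with $m=p+1$, in the manner of Marcinkiewicz. Since $\cP$ is linear and positive,
\[
\Gamma(f_1+f_2)\leq2\Gamma f_1+2\Gamma f_2\qquad\text{for }f_1,f_2\in\cD .
\]
Given $\lambda>0$, a smooth truncation gives $f=f_1+f_2$ with $f_1,f_2\in\cD$, $f_1\leq f\chi_{\{f>\lambda\}}$ and $f_2\leq\min\{f,2\lambda\}$. Then $(\Gamma f-4\lambda)_+\leq2\Gamma f_1+2\lambda^{1-m}(\Gamma f_2)^m$, and \eqref{Gm} yields
\[
\int h\,(\Gamma f-4\lambda)_+\lesssim\int h\min\{f,\lambda^{1-m}f^m\}.
\]
Integrate this with respect to $d\Phi'(\lambda)$. As $\Phi(s)=\int_0^\infty(s-\lambda)_+\,d\Phi'(\lambda)$, the left-hand side becomes $4\int h\Phi(\Gamma f/4)$. For the right-hand side, \eqref{D2} gives
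\[
\int_0^\infty\min\{s,\lambda^{1-m}s^m\}\,d\Phi'(\lambda)\leq s\Phi'(s)+\sum_{k\geq0}2^{-kp}s\,\Phi'(2^{k+1}s)\lesssim\Phi(s).
\]
This proves (ii).

{\it Step 4. A Gaussian Hardy inequality.} Let $d\gamma=\HH(x,1)\,dx$ on $\R^N$. Let $\omega\geq0$ be locally Lipschitz, with $\omega$ and $\nabla\omega$ of polynomial growth, and suppose that $\gamma(\{\omega=0\})\geq\frac12$. The Gaussian Cheeger inequality \cite{Le} states that $\int\omega\,d\gamma\lesssim\int|\nabla\omega|\,d\gamma$. An integration by parts against the field $x/\sqrt{1+|x|^2}$ gives $\int|x|\,\omega\,d\gamma\lesssim\int(\omega+|\nabla\omega|)\,d\gamma$. Hence, for some $c_N\geq1$,
\begin{equation}\label{ch}
\int(1+|x|)\,\omega\,d\gamma\leq c_N\int|\nabla\omega|\,d\gamma .
\end{equation}
Now let $v\geq0$ be bounded and Lipschitz with $\gamma(\{v=0\})\geq\frac12$. Fix $\tau>0$ and put $\Psi(s)=\Phi(s^2/\tau)$, so that $s\Psi'(s)\leq2p\Psi(s)$. Let $R=2(2p+1)c_N$, $b=\sqrt{R^2+|x|^2}$ and $\omega=\Psi(bv)/b$. Then
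\[
|\nabla\omega|\leq\Psi'(bv)|\nabla v|+\frac{2p+1}{R^2}\Psi(bv).
\]
Since $b\leq R(1+|x|)$, inequality \eqref{ch} and the choice of $R$ give
\[
\int\Psi(bv)\,d\gamma\leq2Rc_N\int\Psi'(bv)|\nabla v|\,d\gamma .
\]
For $s,s'\ge0$ and $0<\delta<1$,
\[
\Psi'(s)s'\leq\delta s\Psi'(s)+s'\Psi'(s'/\delta)\leq2p\delta\,\Psi(s)+2p\delta^{1-2p}\Psi(s').
\]
Taking $\delta=\delta(N,p)$ small, we obtain
\begin{equation}\label{GH}
\int\Phi\Big(\frac{(1+|x|^2)v^2}\tau\Big)d\gamma\lesssim\int\Phi\Big(\frac{|\nabla v|^2}\tau\Big)d\gamma,
\end{equation}
with a constant independent of $\tau$.

{\it Step 5. Proof of (iii).} For $\tau<T$ put $v(x)=\big(\min\{\phi(\sqrt\tau x,\tau),1\}-\frac14\big)_+$. By the identity in \eqref{mass}, $\int\phi(\sqrt\tau x,\tau)\,d\gamma\leq\frac18$, so $\gamma(\{v=0\})\geq\frac12$. Moreover $|\nabla v|^2\leq4\tau\,\Gamma f$, and $v\geq\frac14$ where $\phi>\frac12$. Thus \eqref{GH} gives
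\[
\int_{\{y:\ \phi(y,\tau)>1/2\}}h\,\Phi(\rho^{-2})\,dy\lesssim\int_{\R^N}h\,\Phi(\Gamma f)\,dy .
\]
Integrating over $\tau\in(0,T)$ and using (ii) completes the proof.
\end{proof}

\end{document}
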